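\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\N{{\mathbb N}} \def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}}
\def\R{{\mathbb R}} \def\C{{\mathbb C}} \def\P{{\mathbb P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cqfd}{\hfill$\diamondsuit$\par\medskip}
\newcommand{\pf}[1]{\noindent{\bf #1}\ }
\newtheorem{Lemme}{Lemma}
\newtheorem{Corollaire}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theoreme}{Theorem}

\begin{document}
\title{The abscissa of meromorphy and the true error term in Manin's conjecture for $x_1\cdots x_n=x_{n+1}^n$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
For every $n\ge4$ and every height defined by an elliptic polynomial, we determine the largest half-plane to which the height zeta function of the toric hypersurface $x_1\cdots x_n=x_{n+1}^n$ extends meromorphically. It is $\Re s>1-1/\kappa_n$, where the rational number $\kappa_n$ is given by a finite extremal problem and lies between $\frac23n!$ and $n^{n-1}$. For almost all such heights the limiting line is a natural boundary. It follows that the best power saving in Manin's conjecture for these varieties has exponent $n^{-n}e^{O(n)}$. All results are unconditional.}

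\section{Introduction and description of the problem}

Consider the toric Fano variety and its torus
$$X_n=\{x_1\cdots x_n=x_{n+1}^n\}\subset\P^n,\qquad U_n=\{x\in X_n(\Q)\mid x_1\cdots x_n\neq0\}.$$
We use the heights of Essouabri \cite{E}. Let $P(X_1,\dots,X_{n+1})$ be a finite sum of monomials with positive coefficients and nonnegative real exponents. Suppose that $P$ is homogeneous of degree $d>0$ and has no zero in $[0,\infty)^{n+1}$ except the origin. We call such a $P$ \emph{elliptic}. For a point with coprime integer coordinates put $H_P(x)=P(|x_1|,\dots,|x_{n+1}|)^{1/d}$. The Euclidean height is an example. Set
$$N_P(T)=\#\{x\in U_n\mid H_P(x)\le T\},\qquad Z_P(s)=\sum_{x\in U_n}H_P(x)^{-s}.$$
It is shown in \cite{E} that $Z_P$ extends a little to the left of $\Re s=1$, and that
\begin{equation}\label{manin}
N_P(T)=T\,Q(\log T)+O(T^{1-\theta})
\end{equation}
for a polynomial $Q$ and some $\theta>0$. Manin's conjecture for toric varieties is due to Batyrev and Tschinkel \cite{BT}; see also Salberger \cite{S}. Power savings had been obtained by de la Bret\`eche \cite{B2} and by Chambert-Loir and Tschinkel \cite{CT}. These works leave two questions open. How far does the height zeta function extend? How large can $\theta$ be?

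The cubic surface $X_3$, with the height $\max|x_i|$, has been the test case \cite{B1,F,HM}. The closest result to ours is that of de la Bret\`eche and Swinnerton-Dyer \cite{BS}. Working under the Riemann hypothesis, they continued its height zeta function up to a natural boundary at $\Re s=3/4$. For general $n$, Bhowmik, Essouabri and Lichtin \cite{BEL} found the domain of meromorphy of the Euler product in $n$ variables attached to $X_n$; see also Delabarre \cite{D}. But $Z_P$ is an integral of this product over $n-1$ variables, and has no Euler product itself. To our knowledge its abscissa of meromorphy had not been determined for any $n\ge4$, even conditionally.

We answer the first question exactly, for all $n\ge4$ and all elliptic $P$. We answer the second up to a factor $e^{O(n)}$, and up to a factor $2$ for a smoothed count. The saving turns out to be less than $3/(2\,n!)$. So square-root cancellation fails very badly, and neither smoothing, nor a change of $P$, nor finitely many secondary terms can restore it.

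There are two main difficulties. First, the integrals left over after shifting contours may meet the zeros of $\zeta$. We show that this does not happen when $n\ge4$. By a gap principle for the lattice points of a simplex (Lemma \ref{gap}), these integrals continue strictly further than the zero-dimensional residues do. Second, the residues are built from Euler products with a common boundary, and their singularities might cancel. We exclude this by proving that the products are linearly independent over a field of functions of exponential growth.

Several tools are borrowed. The expansion of an Euler product in zeta factors goes back to Estermann and Dahlquist, and is used here as in \cite{BEL}. The passage from that product to $Z_P$ by a Mellin integral follows the idea of the mixed zeta functions of \cite{E}. The use of zeros of local factors in Theorem \ref{th2} follows \cite{BS,dSW}. We also need the Jeffrey--Kirwan residue, which is recalled in the Appendix.

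\section{Notations and preliminaries}

\subsection{Notations}
\begin{enumerate}
\item Unless otherwise stated, $n\ge4$. The letter $p$ denotes a prime. Implied constants may depend on $n$ and $P$.
\item $\e_1,\dots,\e_n$ is the standard basis, $\un=(1,\dots,1)$ and $\la x,z\ra=\sum x_iz_i$. We write $x^z=\prod x_i^{z_i}$ and $p^{-z}=(p^{-z_1},\dots,p^{-z_n})$.
\item $R=\{r\in\Z_{\ge0}^n\mid\la\un,r\ra=n\}\setminus\{\un\}$.
\item $\Pi=\{y\in[0,n-1]^n\mid\la\un,y\ra=n\}$. Its vertices are the points $(n-1)\e_i+\e_j$ with $i\ne j$.
\item $h(\mu)=\max_{y\in\Pi}\la y,\mu\ra$ for $\mu\in\R^n$, and $m(z)=\min_{y\in\Pi}\la y,\Re z\ra$ for $z\in\C^n$.
\end{enumerate}

\subsection{Some linear programs}
If $\la\un,\mu\ra=1$, then $h(\mu)\ge1$, and for every $i$
\begin{equation}\label{hmu}
h(\mu)\ge(n-1)\mu_i+\frac{1-\mu_i}{n-1}>\frac{n-2}{n-1}\,n\mu_i .
\end{equation}
Call a set $\tau\subset R$ \emph{free} if $\tau\cup\{\un\}$ is linearly independent. For such a set define
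$$K(\tau)=\min\{h(\mu)\mid \la\un,\mu\ra=1,\ \la r,\mu\ra\le0\ \ \forall r\in\tau\}.$$
By duality in linear programming there are $y\in\Pi$ and $c_r\ge0$ with
\begin{equation}\label{dual}
y+\sum_{r\in\tau}c_r\,r=K(\tau)\,\un,\qquad\mbox{and hence}\qquad 1+\sum_{r\in\tau}c_r=K(\tau).
\end{equation}
Conversely, any relation $y+\sum_{r\in\tau}c_rr=K\un$ with $y\in\Pi$ and $c_r\ge0$ gives $K(\tau)\ge K$.

Call $\tau$ \emph{tight} if $K(\tau')<K(\tau)$ for all $\tau'\subsetneq\tau$. In that case all the $c_r$ in (\ref{dual}) are positive. Every minimizer $\mu$ then satisfies $\la r,\mu\ra=0$ for $r\in\tau$, and $\la y,\mu\ra=K(\tau)$.

If $B$ is free with $n-1$ elements, $\mu_B$ denotes the vector orthogonal to $B$ with $\la\un,\mu_B\ra=1$.

\subsection{Construction of the constant $\kappa_n$}
Define the rational numbers
$$\kappa=\kappa_n=\max\{K(\tau)\mid\tau\mbox{ free}\},\qquad\sigma_n=1-\frac1{\kappa_n}.$$

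\begin{Lemme}\label{size}
We have $\ \frac{n-2}{n-1}\,n!<\kappa_n\le n^{n-1}$.
\end{Lemme}
\pf{Proof of Lemma \ref{size}:}
A free set $\tau$ lies in a free set $B$ with $n-1$ elements, and $K(\tau)\le h(\mu_B)$. The matrix with rows $B$ and $\un$ has nonnegative entries and row sums $n$. So its determinant is a nonzero multiple of $n$, and its cofactors are at most $n^{n-1}$ in modulus. Cramer's rule gives $h(\mu_B)\le n^{n-1}$.

For the lower bound take the free set formed by
$$r^j=(j+1)\e_j+\e_{j+2}+\dots+\e_n\qquad(1\le j\le n-1).$$
Let $\la\un,\mu\ra=1$ and $A_j=\sum_{i<j}(\mu_j-\mu_i)$. The condition $\la r^j,\mu\ra\le0$ says that $\mu_{j+1}-\mu_j\ge1+A_j$. Since $A_{j+1}=A_j+j(\mu_{j+1}-\mu_j)$, it gives $1+A_{j+1}\ge(j+1)(1+A_j)$. Thus $n\mu_n=1+A_n\ge n!$, and (\ref{hmu}) applies.\cqfd

\section{Statements of main results}

\begin{Theoreme}\label{th1}
Let $n\ge4$ and let $P$ be any elliptic polynomial.
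\begin{enumerate}
\item[(i)] $Z_P$ extends meromorphically to $\Re s>\sigma_n$. It has no pole other than $s=1$ in $\Re s>1-1/(2\kappa_n)$.
\item[(ii)] $Z_P$ does not extend meromorphically to any neighbourhood of $s=\sigma_n$.
\end{enumerate}
In particular the abscissa of meromorphy equals $\sigma_n$, and is independent of $P$.
\end{Theoreme}

For $\lambda\in\R^n$ with $\la\un,\lambda\ra=0$ put $P_\lambda=P(e^{\lambda_1}X_1,\dots,e^{\lambda_n}X_n,X_{n+1})$.

\begin{Theoreme}\label{th2}
Let $n\ge4$ and let $P$ be elliptic. For Lebesgue almost all $\lambda$, the function $Z_{P_\lambda}$ does not extend meromorphically across any point of the line $\Re s=\sigma_n$.
\end{Theoreme}

Let $\theta_n(P)$ be the supremum of the $\theta$ for which (\ref{manin}) holds with some polynomial $Q$. Define $\theta_n^*(P)$ in the same way for the smoothed count
$$N_P^*(T)=\sum_{x\in U_n}\exp\big(-(H_P(x)/T)^d\big).$$

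\begin{Corollaire}\label{cor}
For all $n\ge4$ and all elliptic $P$,
$$\frac1{2\kappa_n}\le\theta_n^*(P)\le\frac1{\kappa_n},\qquad\frac1{2\cdot4^n\kappa_n}\le\theta_n(P)\le\frac1{\kappa_n}.$$
Thus both exponents are $n^{-n}e^{O(n)}$, with an absolute implied constant. Moreover, if $\beta<\sigma_n$, neither $N_P(T)$ nor $N_P^*(T)$ is a finite linear combination of terms $T^{s_j}(\log T)^{k_j}$ $(s_j\in\C,\ k_j\in\Z_{\ge0})$ up to an error $O(T^\beta)$.
\end{Corollaire}

\noindent{\bf Remark 1:} For $n=3$ our definition gives $\kappa_3=4$, attained at $\mu=(2,0,-1)$. The value $\sigma_3=3/4$ is the boundary found in \cite{BS}. Our proof does not cover $n=3$.

\noindent{\bf Remark 2:} The height $\max|x_i|$ is not of the form $H_P$, and we prove nothing about it. The rapid decay of the Mellin transform attached to $P$ is what lets us avoid any hypothesis on the growth of $\zeta$. We do not know a closed formula for $\kappa_n$, nor whether the exceptional set in Theorem \ref{th2} is empty.

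\section{Proofs}

\subsection{The extremal configurations}
Put $\kappa_*=\max\{K(\tau)\mid\tau\mbox{ free},\ \#\tau\le n-2\}$.

\begin{Lemme}\label{gap}
We have $\kappa>2\kappa_*$.
\end{Lemme}
\pf{Proof of Lemma \ref{gap}:}
Choose a tight $\tau$ with $\#\tau\le n-2$ and $K(\tau)=\kappa_*=:K$. Let $y$ and $c_r$ be as in (\ref{dual}). We use the coordinates $z=\un/n-\mu/(2K)$ on the hyperplane $\la\un,\mu\ra=1$. Then
$$\textstyle\sum z_i<1,\qquad m(z)=1-h(\mu)/(2K),\qquad\la r,\mu\ra>0\iff\la r,z\ra<1\quad(r\in R).$$
Let $\Lambda$ be the affine subspace on which $\la r,z\ra=1$ for all $r\in\tau$. On $\Lambda$ we have $\la y,z\ra=1/2$. The minimizers for $\tau$ are the points of $\Lambda$ with $m(z)=1/2$. Their coordinates are positive by (\ref{hmu}).

\smallskip
$\bullet$ \emph{Step 1: $\#\tau=n-2$.}
Write $y$ as a convex combination of vertices of $\Pi$, and let $(n-1)\e_i+\e_j$ occur with positive weight. At each minimizer, $(n-1)z_i+z_j=1/2$ and $z_i\le z_j\le z_k$ for $k\ne i,j$. For such $k$ we have $z_k<1-z_i-(n-2)z_j$, so
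$$(n-1)z_i+z_k<\tfrac32-\big(z_i+(n-1)z_j\big)\le1 .$$
Hence each of the $n$ vectors $\rho=(n-1)\e_i+\e_k$ $(1\le k\le n)$ satisfies $\la\rho,z\ra<1$ at every minimizer. These vectors span $\R^n$, so $\tau\cup\{\rho\}$ is free for one of them. Then $K(\tau\cup\{\rho\})>\kappa_*$, which forces $\#\tau=n-2$.

\smallskip
$\bullet$ \emph{Step 2.}
Now $\Lambda$ is a line. Its direction $v$ is orthogonal to $\un$, $\tau$ and $y$. Let $I$ be the compact segment $\{z\in\Lambda\mid m(z)\ge0\}$. It suffices to find $\rho\in R$ with
\begin{equation}\label{goal}
\la\rho,v\ra\ne0\qquad\mbox{and}\qquad\la\rho,z\ra<1\quad\forall z\in I .
\end{equation}
Indeed, $B=\tau\cup\{\rho\}$ is then free and $K(B)>\kappa_*$, so $B$ is tight. Its minimizer lies on $\Lambda$ and satisfies $\la\rho,z\ra=1$. It is therefore outside $I$, which means that $K(B)>2K$.

Fix a minimizer $z^0$ for $\tau$, and let $J$ be the set of indices of its smallest coordinates. There are three cases.

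(a) \emph{Some $i\in J$ has $v_i=0$.} Then $z_i$ is constant on $\Lambda$, and $0<z_i\le1/(2n)$. A point of $I$ has at most one negative coordinate, and this coordinate is at least $-z_i/(n-1)$. If $v_k\ne0$, then $\rho=(n-1)\e_i+\e_k$ satisfies (\ref{goal}) unless
\begin{equation}\label{bad}
z_k\ge\tfrac12+z_i\quad\mbox{at an endpoint of }I.
\end{equation}
The coordinates sum to less than $1$, so each endpoint rules out at most one $k$. We are thus done unless $v$ has only two nonzero coordinates, say $v=\e_k-\e_l$.

In that case $y_k=y_l$, and $r_k=r_l$ for $r\in\tau$. By (\ref{dual}), $y_k+\sum c_rr_k=1+\sum c_r$. So either $y_k\ge1$, or $r_k\ge2$ for some $r\in\tau$. Evaluating $y$ or $r$ at the positive vector $z^0$ gives $z_k^0+z_l^0\le1/2$. This sum is constant on $\Lambda$. Hence $z_k\le1/2+z_i/(n-1)$ on $I$, and (\ref{bad}) fails.

(b) \emph{$J=\{i\}$ and $v_i\ne0$.} Since $y$ minimizes $\la\cdot,z^0\ra$ on $\Pi$, we have $y_i=n-1$. On $I$ this gives $1/2\ge(n-1)z_i-z_i/(n-1)$. So $nz_i\le\frac{n-1}{2(n-2)}<1$, and we take $\rho=n\e_i$.

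(c) \emph{$\#J\ge2$ and $v_i\ne0$ for all $i\in J$.} Then $z_i^0=1/(2n)$ on $J$, and $y$ is supported on $J$. As $\la y,v\ra=0$, there are $i,j\in J$ with $v_iv_j<0$. After exchanging them if necessary, some vector $y'=\beta\e_i+(n-\beta)\e_j$ with $n/2\le\beta<n$ is orthogonal to $v$. It satisfies $\la y',z\ra=1/2$ on $\Lambda$. Put $\rho=(\lfloor\beta\rfloor+1)\e_i+(n-\lfloor\beta\rfloor-1)\e_j$. Then $\la\rho,v\ra\ne0$, and
$$y'=\gamma\rho+(1-\gamma)\big(\e_i+(n-1)\e_j\big),\qquad\gamma=(\beta-1)/\lfloor\beta\rfloor .$$
Hence $\la\rho,z\ra\le1/(2\gamma)$ on $I$. This proves (\ref{goal}) when $\beta>2$.

There remains $n=4$, $\beta=2$, where we bound $K$ directly. Say $\{i,j\}=\{1,2\}$, so that $v_1=-v_2\ne0$. The line $\Lambda$ contains a point with
$$\mu=\big(\tfrac K4,\ \tfrac K4,\ \tfrac12-\tfrac K4+x,\ \tfrac12-\tfrac K4-x\big).$$
For the two elements of $\tau$, let $b_1,b_2$ be the values of $r_3+r_4$, and $q_1,q_2$ those of $r_3-r_4$. Then $(2-b_l)(K-1)+2q_lx=-2$ for $l=1,2$. The number $\Delta=(2-b_1)q_2-(2-b_2)q_1$ is even. It is nonzero because $\tau$ is free and a vector orthogonal to $\un$ and $v$ is determined by its last two coordinates. So $K-1=2|q_1-q_2|/|\Delta|$. Either $|q_1-q_2|\le7$, or $q_1=-q_2=\pm4$ and $|\Delta|=16$. Thus $K\le8$, whereas $\kappa_4>16$ by Lemma \ref{size}.\cqfd

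By Lemma \ref{gap}, a free set $B$ with $K(B)=\kappa$ is tight and has $n-1$ elements. Let $\cM$ be the set of the corresponding vectors $\mu_B$. It is finite and stable under permutation of coordinates.

\begin{Lemme}\label{sidon}
Let $\mu\in\cM$. If $v\in\Z^n\setminus\{0\}$ has sum $0$ and all $v_i\ge-1$, then $\la v,\mu\ra\ne0$. In particular the coordinates of $\mu$ are distinct.
\end{Lemme}
\pf{Proof of Lemma \ref{sidon}:}
Let $\mu=\mu_B$ with $K(B)=\kappa$, and suppose that $\la v,\mu\ra=0$. Then $v=\sum_{r\in B}b_rr$ with $\sum b_r=0$. The vector $\un+v$ lies in $R$, and (\ref{dual}) gives
$$y+\sum_{r\in B}(c_r-tb_r)\,r+t(\un+v)=(\kappa+t)\un .$$
All $c_r$ are positive. Increase $t$ from $0$ until the coefficient of some $r_0$ vanishes. As $b_{r_0}\neq0$, replacing $r_0$ by $\un+v$ gives a free set $B'$. It has $K(B')\ge\kappa+t>\kappa$, which is absurd.\cqfd

\subsection{Decomposition of the mixed zeta function}

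\subsubsection{The arithmetic factor}
Let $F(z)=\sum x^{-z}$, summed over the $x\in\N^n$ with $\gcd(x_i)=1$ whose coordinates have an $n$th power as product. For $\Re z_i>1/n$,
$$F(z)=\frac{\prod_i\zeta(nz_i)}{\zeta(\la\un,z\ra)}\,E(z),\qquad E(z)=\prod_pW(p^{-z}),\qquad W(x)=\sum_{\substack{0\le\nu_i\le n-1\\ n\,\mid\,\la\un,\nu\ra}}x^\nu .$$
We call $k=\la\un,\nu\ra/n$ the \emph{degree} of $\nu$. Write formally $W=\prod_\nu(1-x^\nu)^{-e_\nu}$. The $e_\nu$ are integers supported on the semigroup generated by the exponents of $W$, so $\nu\in k\Pi$ whenever $e_\nu\ne0$. They are obtained from the coefficients $\ell_\nu$ of $\log W$ by M\"obius inversion of
\begin{equation}\label{mob}
\ell_\nu=\sum_{j\mid\nu}e_{\nu/j}/j .
\end{equation}
In particular $\sum_{\deg\nu=k}|e_\nu|\le C^k$ for some $C$. For each $k_0\ge1$,
\begin{equation}\label{ester}
E(z)=\prod_{\deg\nu\le k_0}\zeta(\la\nu,z\ra)^{e_\nu}\cdot\prod_p\Big(W(p^{-z})\prod_{\deg\nu\le k_0}(1-p^{-\la\nu,z\ra})^{e_\nu}\Big).
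\end{equation}
The last product converges absolutely and is bounded for $m(z)\ge1/(k_0+1)+\eps$. So $F$ is meromorphic on $m(z)>0$. Taking $k_0=1$ shows that $F(z)/\prod_{r\in R}\zeta(\la r,z\ra)$ is holomorphic and bounded on $m(z)\ge1/2+\eps$.

\subsubsection{The archimedean factor}
Put $\tilde P(x)=P(x_1,\dots,x_n,(x_1\cdots x_n)^{1/n})$ and
$$\Phi(z)=\int_{(0,\infty)^n}e^{-\tilde P(x)}x^z\,\frac{dx_1\cdots dx_n}{x_1\cdots x_n}\qquad(\Re z_i>0).$$
By ellipticity, $\tilde P$ contains each monomial $x_i^d$. Write $s=\la\un,z\ra$ and $z'=(z_1,\dots,z_{n-1})$. Integrating radially gives
$$\Phi(z)=d^{-1}\Gamma(s/d)\int_{\R^{n-1}}\tilde P(e^{\xi_1},\dots,e^{\xi_{n-1}},1)^{-s/d}e^{\la\xi,z'\ra}d\xi .$$
The integrand decays exponentially. Integration by parts yields, for every $N\ge0$ and locally uniformly in $\Re z$,
\begin{equation}\label{decay}
\Phi(z)\ll_N|\Gamma(s/d)|\,\Big(1+\frac{\|z'\|}{1+|s|}\Big)^{-N}.
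\end{equation}
On $x_1\le1$ we may expand by Taylor's formula the exponential of the terms of $\tilde P$ that contain $x_1$. This continues $\Phi$ meromorphically to $\{\Re z_j>0\ \forall j\ne1\}$, with poles on a locally finite family of hyperplanes $z_1=\mbox{constant}\le0$. The same holds for the other variables. In particular $\Phi$ is meromorphic on $m(z)>0$.

Each $x$ counted by $F$ corresponds to $2^{n-1}$ points of $U_n$. So Mellin inversion gives, for $\Re s>1$,
\begin{equation}\label{mellin}
\Xi(s):=\frac{\Gamma(s/d)}{2^{n-1}d}Z_P(s)=\frac1{(2\pi i)^{n-1}}\int\Phi(z)F(z)\,dz',
\end{equation}
the integral being over $\la\un,z\ra=s$, $\Re z=(\Re s)\un/n$.

\subsubsection{Shifting the contours}
Put $L_r(z)=\la r,z\ra-1$ and $z_\mu(s)=\un/n+(s-1)\mu$. For $\mu\in\cM$ define
$$R_\mu=\{r\in R\mid\la r,\mu\ra=0\},\qquad F_\mu=F\prod_{r\in R_\mu}L_r .$$
Let $y_\mu$ be the vertex of $\Pi$ at which $\la\cdot,\mu\ra$ is largest. It is unique by Lemma \ref{sidon}. A polynomial $V$ on $\R^n/\R\un$ defines an operator $V(\partial)$ by the rule $V(\partial)e^{\la v,z\ra}=V(v)e^{\la v,z\ra}$.

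\begin{Proposition}\label{dec}
Part (i) of Theorem \ref{th1} holds. Moreover,
$$\Xi(s)=\Xi_0(s)+\sum_{\mu\in\cM}\Theta_\mu(s),\qquad\Theta_\mu(s)=\big[V_\mu(\partial)(\Phi F_\mu)\big](z_\mu(s)),$$
where $\Xi_0$ is meromorphic in a strip $\sigma_n-\eps<\Re s<1$. The $V_\mu$ are homogeneous polynomials with $V_\mu(-y_\mu)>0$. They do not depend on $P$, and they are compatible with permutations of coordinates.
\end{Proposition}
\pf{Proof of Proposition \ref{dec}:}
Let $\Omega=\{x\in(0,\infty)^n\mid m(x)>1/2\}$, a convex neighbourhood of $\un/n$. The function $\Psi=\Phi F\prod_{r\in R}L_r$ is holomorphic for $\Re z\in\Omega$, and decays rapidly in $\Im z$.

\smallskip
$\bullet$ \emph{Partial fractions.} The $L_r$ and $L_\un=s-1$ are linear forms in $z-\un/n$. Order them with $L_\un$ first. Suppose that the forms in a denominator, together with $L_\un$, are dependent. Write a relation as $L=\sum b_jL_j$, with $L$ earlier than each $L_j$, and multiply the fraction by $\sum b_jL_j/L$. This process terminates. It expresses (\ref{mellin}) as a finite linear combination of terms
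\begin{equation}\label{term}
(s-1)^{-m_0}\,\frac1{(2\pi i)^{n-1}}\int\frac{\Psi(z)\,dz'}{\prod_{r\in B}L_r(z)^{m_r}}\qquad(B\mbox{ free},\ m_r\ge1).
\end{equation}
Fix one such term. For $\tau\subset B$ let $\Omega_\tau$ be the convex open subset of $\Omega$ on which $L_r>0$ for $r\in\tau$ and $L_r<0$ for $r\in B\setminus\tau$. Let $I_\tau(s)$ be the normalized integral in (\ref{term}), taken with $\Re z\in\Omega_\tau$. By Cauchy's theorem it is well defined and holomorphic for $\Re s$ in the interval $\la\un,\Omega_\tau\ra$. This interval contains $1$, because $B$ is free. The integral in (\ref{term}) is $I_B$.

Suppose that $\la\un,\mu\ra=1$, and that $\la r,\mu\ra$ is $\le0$ on $\tau$ and $\ge0$ on $B\setminus\tau$. For $0\le\delta<1/(2h(\mu))$ the point $\un/n-\delta\mu$ lies in $\Omega$, by (\ref{hmu}), and in the closure of $\Omega_\tau$. Therefore
\begin{equation}\label{reach}
I_\tau\mbox{ is holomorphic for }\ 1-1/(2h(\mu))<\Re s\le1 .
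\end{equation}
In particular $I_B$ is holomorphic for $\Re s>1-1/(2K(B))$. This proves the second assertion of (i). By Lemma \ref{gap}, it also shows that the terms with $K(B)\le\kappa_*$ extend beyond $\Re s=\sigma_n$.

\smallskip
$\bullet$ \emph{The terms with $K(B)>\kappa_*$.} Here $B$ is tight, $\#B=n-1$ and $h(\mu_B)=K(B)$. For $r\in B$ let $\mu^r$ be a minimizer for $B\setminus\{r\}$. Then $h(\mu^r)\le\kappa_*$, and (\ref{dual}) gives
$$\sum_{q\in B}c_q\la q,\mu^r\ra=K(B)-\la y,\mu^r\ra>0 .$$
Let $\tau\subsetneq B$ and $S=B\setminus\tau$. We claim that some convex combination $\mu$ of the $\mu^r$ $(r\in S)$ has $\la q,\mu\ra\ge0$ for all $q\in S$.

If not, separation gives weights $b_q\ge0$, supported on $S$, with $\sum_qb_q\la q,\mu^r\ra<0$ for every $r\in S$. Choose $r$ with $b_r/c_r$ maximal. Since $\la q,\mu^r\ra\le0$ for $q\ne r$, we get
$$\sum_qb_q\la q,\mu^r\ra\ge\frac{b_r}{c_r}\sum_qc_q\la q,\mu^r\ra>0,$$
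a contradiction.

The vector $\mu$ of the claim is $\le0$ on $\tau$ and has $h(\mu)\le\kappa_*$. By (\ref{reach}) and Lemma \ref{gap}, every $I_\tau$ with $\tau\neq B$ extends beyond $\Re s=\sigma_n$.

Near $s=1$, Cauchy's formula in the variables $L_r$ shows that $\sum_{\tau\subset B}(-1)^{\#(B\setminus\tau)}I_\tau(s)$ is the iterated residue at $z_{\mu_B}(s)$. That residue is $|\det(B,\un)|^{-1}$ times the coefficient of $\prod L_r^{m_r-1}$ in the Taylor series of $\Psi$. For $\Re s\le1$ we have $m(z_{\mu_B}(s))=1-(1-\Re s)K(B)$. The line $z_{\mu_B}$ passes through $\un/n$, so it is not contained in the polar set of $\Psi$. Hence the residue is meromorphic for $1-1/K(B)<\Re s\le1$. This completes (i). Only the residues with $K(B)=\kappa$ can fail to extend beyond $\Re s=\sigma_n$.

\smallskip
$\bullet$ \emph{The extremal residues.} Fix $\mu\in\cM$ and work in $\R^n/\R\un$. The vectors of $R_\mu$ lie in an open half-space, since $\la r,\un/n-\mu\ra=1$ for $r\in R_\mu$. By (\ref{dual}), a free set $B\subset R_\mu$ has $K(B)=\kappa$ if and only if its cone contains $-y_\mu$. By Lemma \ref{gap}, no cone on fewer than $n-1$ elements of $R_\mu$ contains $-y_\mu$.

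Apply the functional of Theorem A (Appendix), with $v_0=-y_\mu$, to the partial fraction expansion of $\Phi F$ at $z_\mu(s)$, for $s\ne1$ near $1$. It selects exactly the residues with $K(B)=\kappa$ and $\mu_B=\mu$. Part (b) of that theorem shows that their sum is $\Theta_\mu(s)$.\cqfd

\subsection{The Euler product on an extremal line}
Fix $\mu\in\cM$, ordered so that $\mu_1>\dots>\mu_n$. Then $y=y_\mu=(n-1)\e_1+\e_2$. Put
$$\alpha=z_\mu(\sigma_n),\qquad t_j=\alpha_j-\alpha_1,\qquad w=\kappa(s-\sigma_n),\qquad f_\mu(s)=F_\mu(z_\mu(s)).$$
From $\la y,\alpha\ra=0$ and $\la\un,\alpha\ra=\sigma_n$ we obtain
\begin{equation}\label{ts}
0=t_1<t_2<\dots<t_n,\qquad\alpha_1=-t_2/n,\qquad t_3+\dots+t_n<1 .
\end{equation}
Since $\alpha_j>0$ for $j\ge2$, the function $\Phi$ is meromorphic near $\Re z=\alpha$. For $\nu\in k\Pi$,
\begin{equation}\label{line}
\la\nu,z_\mu(s)\ra=a(1-w)+kw,\qquad a=\la\nu,\alpha\ra=\la\nu,t\ra-kt_2\ge0 .
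\end{equation}
These numbers $a$ lie in $M^{-1}\Z$, for an integer $M$ that we choose to work for all of $\cM$.

\subsubsection{Separating the extremal lines}
Define
$$W_\mu(X,Y)=\sum_\nu X^{\la\nu,\alpha\ra}Y^{\deg\nu}=1+S_1(X)Y+S_2(X)Y^2+\cdots,$$
where $\nu$ runs over the exponents of $W$. Thus $W(p^{-z_\mu(s)})=W_\mu(p^{w-1},p^{-w})$.

The coefficient of $X^a$ in $S_1$ counts the partitions of $a+t_2$ into at most $n$ parts from $t_2,\dots,t_n$, with no part used $n$ times. For $k\ge2$ the exponents of $S_k$ are at least $(n-3)t_2+2t_3$. So $W_\mu(0,Y)=1+Y$, and the least positive exponent of $X$ is
$$a_\mu=\min(t_2,\,t_3-t_2)\le t_3/2<1/4 .$$
By the implicit function theorem,
\begin{equation}\label{root}
W_\mu(X,Y)=(1+\omega_\mu(X)Y)\,A(X,Y),\qquad\omega_\mu=S_1-S_2/\omega_\mu+S_3/\omega_\mu^2-\cdots .
\end{equation}
Here $\omega_\mu$ is a convergent series in $X^{1/M}$, and $A$ is a polynomial in $Y$ with $A(0,Y)=1$. Lemma \ref{sidon} gives $t_3\ne2t_2$, so $\omega_\mu=1+X^{a_\mu}+\cdots$.

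\begin{Lemme}\label{sep}
Let $\mu,\mu'\in\cM$ not be permutations of each other. Then $\omega_\mu\ne\omega_{\mu'}$, and the least exponent $b$ of $\omega_\mu-\omega_{\mu'}$ satisfies $b+\min(a_\mu,a_{\mu'})<1$.
\end{Lemme}
\pf{Proof of Lemma \ref{sep}:}
Primes refer to $\mu'$. If $a_\mu\neq a_{\mu'}$, then $b$ is the smaller of the two and we are done. Suppose then that $a_\mu=a_{\mu'}$, and that $\omega$ and $\omega'$ agree at all exponents less than $1-a_\mu$.

If $t_2=t_2'$, let $j$ be the first index with $t_j\ne t_j'$. The series differ at the exponent $\min(t_j,t_j')-t_2<1-a_\mu$, a contradiction.

So assume $t_2<t_2'$. Then $a_\mu=t_3'-t_2'$. The exponents of $\omega'$ below $t_3'$ are among $t_2'$ and the $t_j'-t_2'$. We shall contradict Lemma \ref{sidon}, which applies equally to $t$ and $t'$.

\smallskip
$\bullet$ Suppose that $t_3<2t_2$. Both $t_2$ and $t_3=t_2+a_\mu$ are exponents of $\omega$ below $t_3'$. So $t_2=t_j'-t_2'$ for some $j\ge4$. Moreover, either $t_j'+t_3'=t_l'+t_2'$ for some $l$, or $t_1'+t_3'+t_j'=3t_2'$. Lemma \ref{sidon} forbids both.

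\smallskip
$\bullet$ Suppose that $t_3>2t_2$. Rescale all exponents so that $a_\mu=t_2=1$. By (\ref{ts}), the two series agree up to and including the exponent $t_3'+\dots+t_n'-1$. This covers every exponent used below.

The exponent $2$ occurs in $\omega$. It cannot equal any $t_l'-t_2'$, since that would give $t_2'+t_l'=2t_3'$. Hence $t_2'=2$ and $t_3'=3$. No $t_l'$ equals $4$, $5$, $6$ or $7$, in view of
$$0+4=2\cdot2,\qquad0+5=2+3,\qquad0+6=2\cdot3,\qquad0+2+7=3\cdot3 .$$

Suppose that $t_1,\dots,t_j$ and $t_1',\dots,t_i'$ are known integers, with $j\ge2$ and $i\ge3$. Let $\omega_j$ and $\omega_i'$ be the series obtained by setting the remaining variables of $W$ equal to zero. Then
$$\omega-\omega_j=(1+X)\sum_{l>j}X^{t_l-1}+O(X^{t_{j+1}+1}),\qquad\omega'-\omega_i'=\sum_{l>i}X^{t_l'-2}+O(X^{t'_{i+1}}).$$
Let $cX^q$ be the lowest term of $\omega_i'-\omega_j$. Comparing lowest terms leaves three possibilities:
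\begin{enumerate}
\item[(1)] $c=1$ and $t_{j+1}=q+1$;
\item[(2)] $c=-1$ and $t_{i+1}'=q+2$;
\item[(3)] $c>0$, $t_{j+1}=q$ and $t_{i+1}'=q+1$.
\end{enumerate}
Case (3) arises when $t_{j+1}-1=t'_{i+1}-2$. This common exponent is then less than $q$. The next term $X^{t_{j+1}}$ is not cancelled, because Lemma \ref{sidon} forbids $t_l'-t_{i+1}'=t_3'-t_2'$. So $t_{j+1}$ is an integer in $[q,q+1)$.

We now count partitions, starting from
$$\omega_2=1+X+\dots+X^{n-2},\qquad\omega_3'=1+X+X^2+X^3+2X^4+X^5+2X^6+\cdots.$$
The last column of the table lists what remains of (1)--(3) once $t_l'\in\{4,5,6,7\}$ is excluded.
$$\begin{array}{c|l|l|c|l}
n&t_2,\dots,t_j&t_2',\dots,t_i'&cX^q&\mbox{consequence}\\ \hline
4&1&2,3&X^3&t_3=4\\
4&1,4&2,3&X^4&t_4=5\\ \hline
5&1&2,3&2X^4&\mbox{impossible}\\ \hline
\ge6&1&2,3&X^4&t_3=5\\
\ge7&1,5&2,3&-X^5&\mbox{impossible}\\ \hline
6&1,5&2,3&X^6&t_4=7\\
6&1,5,7&2,3&-X^9&t_4'=11\\
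6&1,5,7&2,3,11&X^{13}&t_5\in\{13,14\}
\end{array}$$
The series $S_2$ matters only in the last row. There, $S_1$ and $S_1'$ both have the coefficients $1,1,1,1,2,1,2,2,2,3,2,3$ up to $X^{11}$. Their next two coefficients are $2,3$ and $3,3$ respectively. Also $S_2=X^{13}+O(X^{14})$ and $S_2'=X^{12}+X^{13}+O(X^{14})$. With (\ref{root}) this gives the entry $X^{13}$.

The surviving cases contradict Lemma \ref{sidon}, since $0+5=1+4$ and $1+13=0+14=2\cdot7$.\cqfd

\subsubsection{Independence of the Euler products}
We use the variable $u=1/w$. Consider the germs at infinity of functions that are holomorphic and $e^{O(|u|)}$ in some sector $|\arg u|<\vartheta$ with $\vartheta>\pi/4$. They form an integral domain that is closed under differentiation. Let $\cN$ be its field of fractions. It contains every function of $s$ that is meromorphic at $\sigma_n$.

Every nonzero $f\in\cN$ satisfies
\begin{equation}\label{blaschke}
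\sum_{u\ \rm real,\ large}\frac{|\mathrm{ord}_uf|}{u^2}<\infty .
\end{equation}
Indeed, if $f$ lies in the above domain and $u_0$ is large, then $f(u)\exp(-(u-u_0)^{3/2})$ is bounded on $|\arg(u-u_0)|<\pi/4$. Blaschke's condition in the variable $(u-u_0)^2$ gives (\ref{blaschke}), which then passes to quotients.

\begin{Lemme}\label{logder}
Every partial derivative of positive order of $\log F_\mu$, restricted to the line $z_\mu$, belongs to $\cN$.
\end{Lemme}
\pf{Proof of Lemma \ref{logder}:}
Let $|\arg u|\le\pi/3$ with $|u|$ large, and put $z=z_\mu(s)$. Then $m(z)=\Re w\ge|w|/2$. Take $Q=e^{C_1|u|}$ with $C_1$ large, and put $\zeta_Q(\xi)=\zeta(\xi)\prod_{p\le Q}(1-p^{-\xi})$. Near $z$ we have
$$E(z)=\prod_{p\le Q}W(p^{-z})\prod_\nu\zeta_Q(\la\nu,z\ra)^{e_\nu}.$$
In $F_\mu$, each pole along $L_r=0$ with $r\in R_\mu$ is removed. The factors $\zeta(nz_i)$ and $1/\zeta(s)$ then contribute functions meromorphic at $\sigma_n$. We bound the derivatives of a fixed order $j\geq1$ of the other logarithms.

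First, $|W(p^{-z})|\gg1$ for all $p$. If $|w|\log p\le c$ for a small constant $c$, every monomial has positive real part. Otherwise $|p^{-w}|\le e^{-c/2}$ and $p$ is large, and $W(p^{-z})=1+p^{-w}+O(p^{-a_\mu/2})$. So the first product contributes $e^{O(|u|)}$.

Next let $\xi=\la\nu,z\ra$, with $\nu$ of degree $k$. If $\Re\xi\ge2$, the derivatives of $\log\zeta_Q$ are $O(Q^{-\Re\xi/4})=O(e^{-C_1k/8})$. These $\nu$ contribute $O(1)$ in total.

If $\Re\xi<2$, then (\ref{line}) gives $k\le4|u|$, $\Re\xi>0$ and $|\Im\xi|\le2\sqrt3$. The function $(\xi-1)\zeta(\xi)$ has no zero in the rectangle $0\le\Re\xi\le2$, $|\Im\xi|\le4$. So these $\nu$ contribute at most $e^{O(|u|)}(1+\max|\xi-1|^{-j})$, the maximum being over $\nu\notin R_\mu$. Now
\begin{equation}\label{poles}
u\,(\xi-1)=(k-1)-(1-a)(u-1).
\end{equation}
For $a\ge1$ and $\nu\notin R_\mu$ this is $\gg1$ in modulus. For $a<1$ it is $\gg$ the distance from $u$ to $(M!)^{-1}\Z$. Hence the derivative, multiplied by $\sin^j(\pi M!\,u)$, is holomorphic and $e^{O(|u|)}$.\cqfd

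Let $\Theta_{[\mu]}$ be the sum of the $\Theta_{\pi\mu}$ over all permutations $\pi$. Since $F$ is symmetric,
$$\Theta_{[\mu]}(s)=\big[V_\mu(\partial)(\Phi^{\rm sym}F_\mu)\big](z_\mu(s)),\qquad\Phi^{\rm sym}=\sum_\pi\Phi\circ\pi .$$
By Lemma \ref{logder}, both $\Theta_{[\mu]}/f_\mu$ and the logarithmic derivative of $f_\mu$ lie in $\cN$.

\begin{Proposition}\label{indep}
Let $\mu\in\cM$.
\begin{enumerate}
\item[(a)] $f_\mu\notin\cN$. If $\mu'\in\cM$ is not a permutation of $\mu$, then $f_\mu/f_{\mu'}\notin\cN$.
\item[(b)] $\Theta_{[\mu]}$ is not identically zero.
\end{enumerate}
\end{Proposition}
\pf{Proof of Proposition \ref{indep}:}
$\bullet$ (a) Let $e_\mu(a,k)$ be the sum of the $e_\nu$ with $\deg\nu=k$ and $\la\nu,\alpha\ra=a$. It is $0$ if $k\notin\Z$. For real $z$ the factors $W(p^{-z})$ are positive, and $\zeta$ has no positive zero. So (\ref{ester}) and (\ref{poles}) give, for large real $u$,
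\begin{equation}\label{order}
\mathrm{ord}_uf_\mu=-\sum_{0\le a<1}e_\mu\big(a,\,1+(1-a)(u-1)\big).
\end{equation}
We treat both assertions together. For the quotient put $\omega'=\omega_{\mu'}$ and $a_*=b+\min(a_\mu,a_{\mu'})$, as in Lemma \ref{sep}. For $f_\mu$ alone, replace $W_{\mu'}$ by $1+Y$, and put $\omega'=1$ and $a_*=2a_\mu$. In both cases $a_*<1$.

By (\ref{root}), for fixed $a$ and large $k$ the coefficient of $X^aY^k$ in $\log(W_\mu/W_{\mu'})$ is that of $X^a$ in
$$\frac{(-1)^{k-1}}k\,(\omega_\mu-\omega')\sum_{i=0}^{k-1}\omega_\mu^{\,i}\,\omega'^{\,k-1-i}.$$
It is $O(1)$ for $a<a_*$, and has modulus $\asymp k$ for $a=a_*$. By (\ref{mob}), the same is true of $e_\mu(a,k)-e_{\mu'}(a,k)$.

Consider the points
$$u_k=1+\frac{k-1}{1-a_*},\qquad k\equiv2\pmod{M!}.$$
If $a_*<a<1$, the reduced denominator of $(1-a)/(1-a_*)$ lies in $[2,M]$, so it is prime to $k-1$. Such $a$ therefore contribute nothing to (\ref{order}) at $u_k$. It follows that the order at $u_k$ has modulus $\asymp k$. This violates (\ref{blaschke}).

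\smallskip
$\bullet$ (b) Take the points $u_k$ with $a_*=2a_\mu$ and $k$ large, and let $z^k$ be the corresponding points of the line. The function $\Phi^{\rm sym}(z_\mu(s))$ is meromorphic near $[\sigma_n,1]$ and positive at $s=1$. So $\Phi^{\rm sym}$ is holomorphic and nonzero at $z^k$ for large $k$. Near $z^k$,
$$\Phi^{\rm sym}F_\mu=G\prod_\nu(\la\nu,z\ra-1)^{-e_\nu},\qquad G\mbox{ holomorphic},\quad G(z^k)\ne0,$$
the product being over the $\nu$ with $e_\nu\neq0$ and $\la\nu,z^k\ra=1$.

These $\nu$ have $a\le2a_\mu$ and degree $\asymp k$. Each is a multiple of $y$ plus at most two other exponents of $W$. So there are $O(1)$ of them, and $\tilde\nu:=\nu/(\deg\nu-a)=y+O(1/k)$. Expanding $\log W$ to second order in $W-1-x^y$ shows that $e_\nu=O(k)$. By the proof of (a), $N=\sum e_\nu$ satisfies $|N|\asymp k$.

Write $z=z_\mu(s)+\eta$ with $\la\un,\eta\ra=0$, and put $\delta=w-1/u_k$. Then $\la\nu,z\ra-1$ is a constant multiple of $\delta+\la\tilde\nu,\eta\ra$. Let $g=\deg V_\mu$. The coefficient of $\delta^{-N-g}$ in $\Theta_{[\mu]}$ is a nonzero multiple of
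$$V_\mu(\partial_\eta)\prod_\nu(1+\la\tilde\nu,\eta\ra)^{-e_\nu}\Big|_{\eta=0}=N^gV_\mu(-y)+O(k^{g-1}).$$
Since $V_\mu(-y)>0$, this is nonzero for large $k$.\cqfd

\subsection{Proofs of main results}

\pf{Proof of Theorem \ref{th1}:}
Part (i) is contained in Proposition \ref{dec}. Suppose that $Z_P$ extends meromorphically to a neighbourhood of $\sigma_n$. Let $\mu^1,\dots,\mu^J$ represent the permutation classes in $\cM$, and put $f_0=1$ and $f_j=f_{\mu^j}$. Proposition \ref{dec} gives a relation
$$\sum_{j=0}^Jb_jf_j=0,\qquad b_0=\Xi_0-\Xi,\quad b_j=\Theta_{[\mu^j]}/f_j\quad(j\ge1),$$
with all $b_j\in\cN$. It is nontrivial by Proposition \ref{indep}(b).

We finish with a classical argument from differential algebra. Take a nontrivial relation over $\cN$ among the $f_j$ with the fewest terms. Divide it by one of its terms $b_if_i$, and differentiate. The logarithmic derivatives of the $f_j$ lie in $\cN$, so we get a shorter relation, which must be trivial. Thus $b_jf_j/(b_if_i)$ is a nonzero constant for some $j\ne i$. Then $f_j/f_i\in\cN$, contrary to Proposition \ref{indep}(a).\cqfd

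\pf{Proof of Theorem \ref{th2}:}
$\bullet$ We first show that zeros of $f_\mu$ accumulate at every point $w=i\gamma$ with $\gamma\in\R$. Let $Q$ be large and $Q\le p\le2Q$. Choose a multiple $j$ of $M$ with $(2j+1)\pi/\log p=\gamma+O(1/\log Q)$, and write $w\log p=(2j+1)\pi i+\xi$.

By (\ref{root}), the factor $W(p^{-z_\mu(s)})$ vanishes if $\xi=\log\omega_\mu(X)$, where $X^a$ stands for $p^{-a}e^{a(\pi i+\xi)}$. By Rouch\'e's theorem this equation has a solution $\xi\sim p^{-a_\mu}e^{\pi ia_\mu}$. As $a_\mu<1/4$, we obtain a zero $w_p=i\gamma+O(1/\log Q)$ with $\Re w_p\ge Q^{-1/4}$.

For fixed $w$ near $i\gamma$ with $\Re w>0$, the local factor is a nonzero exponential polynomial in $\log p$. Its frequencies are bounded in size and number, so it has $O(1)$ zeros in an interval of length $\log2$. Hence there are $\gg Q/\log Q$ distinct points $w_p$.

In the region $|w-i\gamma|\le1/2$, $\Re w\ge Q^{-1/4}$, a factor $\zeta(a(1-w)+kw)$ can have a zero or a pole only if $a\le2$ and $k\le Q^{1/4}$. Each nonconstant factor has $O(k\log2k)$ of these, giving $O(Q^{1/2}\log Q)$ points in all. By (\ref{ester}), most of the $w_p$ are zeros of $f_\mu$. So $f_\mu$ does not extend across any point of $\Re s=\sigma_n$.

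\smallskip
$\bullet$ Replacing $P$ by $P_\lambda$ multiplies $\Phi$ by $e^{-\la\lambda,z\ra}$. The sum over $\cM$ in Proposition \ref{dec} becomes a finite sum
$$\sum_{\mu\in\cM}\sum_{\beta}A_{\mu,\beta}(s)\,\lambda^\beta e^{-(s-1)\la\lambda,\mu\ra},$$
where the $\lambda^\beta$ are monomials in $\lambda_1,\dots,\lambda_{n-1}$. For each $\mu$, some coefficient $A_{\mu,\beta}$ of top degree is a nonzero constant times $\Phi(z_\mu(s))f_\mu(s)$.

Fix a small disc centred on $\Re s=\sigma_n$. Suppose that $Z_{P_\lambda}$ extends to this disc for a set of $\lambda$ that is not null. For a fixed $s\ne1$, the analytic functions $\lambda\mapsto\lambda^\beta e^{-(s-1)\la\lambda,\mu\ra}$ are linearly independent, and they remain so on that set. We can therefore choose finitely many $\lambda$ in the set for which the square matrix of their values has a determinant that is a nonzero entire function of $s$. By Cramer's rule every $A_{\mu,\beta}$ extends to the disc. Hence so does $f_\mu$, a contradiction. A countable family of discs completes the proof.\cqfd

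\pf{Proof of Corollary \ref{cor}:}
An expansion of $N_P$ or $N_P^*$ with error $O(T^\beta)$ would, on taking Mellin transforms, continue $Z_P$ meromorphically to $\Re s>\beta$. So Theorem \ref{th1}(ii) gives the last assertion and both upper bounds.

Let $0<\delta<1/(2\kappa)$. We have $(\xi-1)\zeta(\xi)\ll(1+|\xi|)^2$ for $\Re\xi>0$. Using this and (\ref{decay}) in the integrals $I_B$ gives
$$Z_P(s)\ll|s|^A\qquad(1-\delta\le\Re s\le2,\ |\Im s|\ge1),\qquad A=2\,\#R+n-1<4^n-1 .$$
Shifting the contour in $N_P^*(T)=\frac{2^{n-1}}{2\pi i}\int\Xi(s)T^sds$ shows that $\theta_n^*(P)\ge\delta$.

For $N_P$, enclose the sharp cutoff between two smooth ones of relative width $\eta$. The same shift gives an error $O(\eta T^{1+\eps}+\eta^{-A}T^{1-\delta})$. The choice $\eta=T^{-\delta/(A+1)}$ yields $\theta_n(P)\ge\delta/4^n$. Now let $\delta\to1/(2\kappa)$.\cqfd

\section*{Appendix on the Jeffrey--Kirwan residue}
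The following result is due to Jeffrey and Kirwan. For proofs see \cite{BV} or \cite[\S3]{BBCV}.

Let $\mathcal R$ be a finite family of vectors that spans a real vector space of dimension $l$ and lies in an open half-space. Fix a Lebesgue measure on that space. Let $v_0$ be a vector in the cone of $\mathcal R$ that lies in no cone generated by fewer than $l$ of its elements. We regard each $r\in\mathcal R$ as a linear form $L_r$ on the complexified dual space.

\medskip
\noindent{\bf Theorem A.} {\it There is a linear functional $\mathrm{JK}$, on the germs at $0$ of meromorphic functions with poles along the hyperplanes $L_r=0$, such that for every holomorphic germ $G$:
\begin{enumerate}
\item[(a)] Let $B\subset\mathcal R$ be linearly independent, and let $m_r\ge1$. If $B$ is a basis whose cone contains $v_0$, then $\mathrm{JK}(G/\prod_{r\in B}L_r^{m_r})$ is $|\det B|^{-1}$ times the coefficient of $\prod L_r^{m_r-1}$ in $G$. Otherwise it is $0$.
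\item[(b)] $\mathrm{JK}(G/\prod_{r\in\mathcal R}L_r)=[V(\partial)G](0)$. Here $V$ is the homogeneous polynomial of degree $\#\mathcal R-l$ that coincides near $v_0$ with the density of the image of Lebesgue measure on $[0,\infty)^{\mathcal R}$ under $(c_r)\mapsto\sum c_rr$. In particular $V(v_0)>0$.
\end{enumerate}}

\end{document}
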